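\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\Cc}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ev}{{\rm ev}}
\newcommand{\coev}{{\rm coev}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Growth of injective hulls]
{Growth of injective hulls over involutory dual quasi-Hopf algebras}
\author{Claude}
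\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, an involutory dual quasi-Hopf algebra with non-zero
integral is known to be cosemisimple. We replace the integral by an optimal
growth condition: unless the algebra is cosemisimple, the injective hull of
the trivial comodule grows at least as fast as $k[t]$. We also determine, up
to twisting, the involutory dual quasi-Hopf algebras with non-zero integral
over an algebraically closed field of characteristic zero, and we construct an
involutory quasi-Hopf algebra whose quantum double is not involutory.
\end{abstract}
\maketitle

\section*{Introduction}
By the work of Larson and Radford \cite{lr1, lr2}, a finite dimensional Hopf
algebra over a field $k$ of characteristic zero is cosemisimple precisely when
it is involutory. D\u asc\u alescu, N\u ast\u asescu and Torrecillas \cite{dnt}
extended one implication to infinite dimension: an involutory Hopf algebra
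with non-zero integral is cosemisimple. Bulacu, Caenepeel and Torrecillas
\cite[Theorem 5.4]{bct} proved the same for a dual quasi-Hopf algebra $A$.
We strengthen both the hypothesis side and the conclusion of their theorem.

A non-zero integral exists exactly when the injective hull $I\subseteq A$ of
the trivial comodule $k1$ is finite dimensional. For Hopf algebras this is
also equivalent to the finiteness of the coradical filtration \cite{ad, ace}.
So the theorem says that $I$ is either $k1$ or infinite dimensional. We find
how fast $I$ has to grow in the second case. Let $C\ni 1$ be a finite
dimensional subcoalgebra with $I\cap C\neq k1$, and write $\ell$ for the
length of a comodule. If $A$ is involutory and ${\rm char}(k)=0$, then
\[
\ell (I\cap C^n)\geq n+1\quad\mbox{for all }n\geq 0.
\]
Thus $A$ is cosemisimple as soon as, for each $C$, this inequality fails for a
single $n$. In characteristic $p>0$ we get
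$\dim (I\cap C^n)\geq \min (n+1,p)$. Both bounds are attained for every $n$.
For Hopf algebras the condition $S^2=\id$ can be weakened at the same time: it
suffices that $S^2$ is locally finite and that no non-empty sum of its
eigenvalues vanishes.

Using a non-zero categorical trace to split an exact sequence is a well-known
device, see Serre \cite{se}, Lorenz \cite{lz}, Etingof and Ostrik \cite{eo}
and \cite[Section 4]{bct}. In Section \ref{se:2} we refine it to a trace
formula for extension classes, which takes the place of the rule
$(t^{n+1})'=(n+1)t^n$. It shows that in characteristic zero any two consecutive
layers of the filtration $I\cap C^n$ form a non-split extension, and the bounds
follow from it.

One would like to have the bound $n+1$ even for the Loewy length. In
Section \ref{se:3} we prove this when the coradical is closed under
multiplication. In general we obtain only a logarithmic bound for the Loewy
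length, and we do not know whether the linear one holds.

Section \ref{se:4} sharpens the conclusion of \cite[Theorem 5.4]{bct} until the
implication can be reversed. Over an algebraically closed field of
characteristic zero, the twists of involutory dual quasi-Hopf algebras with
non-zero integral are exactly the cosemisimple ones having a spherical
structure whose dimensions are the ordinary ones. In the finite dimensional
case this spherical structure comes from \cite{eno} and was computed in
\cite[Section 3]{bct}.

It was conjectured in \cite[Remarks 3.5]{bct} that $S(\beta )\alpha$ defines a
pivotal structure for every involutory quasi-Hopf algebra $H$, and consequently
that $D(H)$ is involutory along with $H$. A positive answer is stated in
\cite{bt2}. The examples in Section \ref{se:5} show that both assertions are
false. They also show that the integral and the characteristic are both needed
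for the pivotal structure of Section \ref{se:4}.

\section{Preliminaries}\label{se:1}
Throughout, $A$ is a dual quasi-Hopf algebra over a field $k$, with
reassociator $\varphi$ and antipode $(S,\alpha ,\beta )$, normalized by
$\alpha (1)=\beta (1)=1$. The axioms are listed in \cite[Section 5]{bct}, and
\cite{egno} is our reference for monoidal categories.

Let $\Cc$ be the category of finite dimensional right $A$-comodules. We view
its objects as left modules over the convolution algebra $A^*$, and put
$S(h)=h\circ S$ for $h\in A^*$. The category $\Cc$ is monoidal, with exact
tensor product; associativity constraints are omitted from the notation.
The left dual of $V$ is the dual space $V^*$, with
$(h\phi )(v)=\phi (S(h)v)$ and
\[
\ev _V(\phi \ot v)=\phi (\alpha v),\qquad
\coev _V(1)=\sum _i\beta v_i\ot v^i,
\]
for dual bases $\{v_i\}$ and $\{v^i\}$. We identify $V^{**}$ with the space $V$,
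on which $h$ acts as $S^2(h)$. Put $u=S(\beta )\alpha$ and
$\g =\beta S(\alpha )$. Morphisms $a:V\to V^{**}$ and $b:V^{**}\to V$ have the
categorical traces
\begin{equation}\label{tr}
\begin{aligned}
\Tr (a)&=\ev _{V^*}(a\ot V^*)\coev _V=\tr _V(\g a),\\
\Tr '(b)&=\ev _V(V^*\ot b)\coev _{V^*}=\tr _V(ub),
\end{aligned}
\end{equation}
where $\tr$ is the trace of a linear map.

$A$ is \emph{involutory} if $S^2(h)=uh\g$ for all $h\in A^*$. In that case
$\g =u^{-1}$, the antipode is bijective, and $\alpha$ and $\beta$ are invertible
\cite[Proposition 5.1]{bct}. The action of $u$ is then a natural isomorphism
$j_V:V\to V^{**}$, and (\ref{tr}) gives
\begin{equation}\label{dim}
\Tr (j_Vf)=\Tr '(fj_V^{-1})=\tr (f)\quad\mbox{for all }f\in \End _{\Cc}(V).
\end{equation}

A \emph{twist} is an invertible $F\in (A\ot A)^*$ with
$F(1,-)=F(-,1)=\varepsilon$. The twisted dual quasi-Hopf algebra $A_F$ has the
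same coalgebra, unit and map $S$ as $A$. The action of $F$ on the spaces
$V\ot W$ makes the identity functor a monoidal equivalence between the two
comodule categories, and $\alpha _F$, $\beta _F$ are determined by
\begin{equation}\label{tw}
\ev _V^F=\ev _V\circ F^{-1},\qquad \coev _V^F=F\circ \coev _V.
\end{equation}
In particular the traces (\ref{tr}) do not change under twisting.

If $D$ and $C$ are subcoalgebras, the span $DC$ of their products is the
coefficient coalgebra of the comodule $D\ot C$. Hence the product of
subcoalgebras is associative and is not affected by twisting. The tensor
product of a $D$-comodule and a $C$-comodule is a $DC$-comodule. We put
$C^0=k1$. If $J\subseteq A$ is a right coideal, then $J\cap D$ is the largest
$D$-subcomodule of $J$, by the counit axiom. If $J$ is injective over $A$, it
follows that $J\cap D$ is injective over $D$.

We fix a right coideal $I\subseteq A$ which is an injective hull of $k1$.
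Since $\Hom _{\Cc}(W,V)\cong \Hom _{\Cc}(V^*\ot W,k)$, the coalgebra $A$ is
cosemisimple if and only if $I=k1$. If $A$ has a non-zero integral then it is
co-Frobenius \cite{bc}, so $I$ is finite dimensional \cite[Theorem 3]{lin}.
If $A$ is cosemisimple, the projection onto $k1$ along the other simple
subcoalgebras is a non-zero integral.

\section{The growth of injective hulls}\label{se:2}
We compute $\Ext ^1$ in $\Cc$, and write push-outs and pull-backs of extension
classes as compositions. For $g:V\to W$ and $\zeta \in \Ext ^1(X,Y)$, the maps
$g\ot -$ form a morphism of short exact sequences, so
\begin{equation}\label{int}
(g\ot Y)(V\ot \zeta )=(W\ot \zeta )(g\ot X).
\end{equation}
The following trace formula holds over any dual quasi-Hopf algebra.

\begin{lemma}\label{le:trace}
Let $\xi$ be the class of an exact sequence $0\to k\to E\to U\to 0$ in $\Cc$.
Let $L\subseteq M\subseteq N$ be objects of $\Cc$, and let $m:M\ot E\to N$ and
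$b:M^{**}\to M$ be morphisms such that
\[
m(v\ot 1)=v\ \mbox{ for }v\in M,\qquad m(L\ot E)\subseteq M,\qquad
b(L^{**})\subseteq L.
\]
Put $Q=M/L$ and $Q'=N/M$, and let $\eta \in \Ext ^1(Q',Q)$ be the class of $N/L$.
Then there is a morphism $\iota :U\to Q^*\ot Q'$ such that
\begin{equation}\label{euler}
\Tr '(b)\,\xi =\ev _Q\circ (Q^*\ot \eta )\circ \iota .
\end{equation}
In particular, if $\Tr '(b)\neq 0$, $U\neq 0$ and the socle of $E$ is $k$, then
$\eta \neq 0$ and $\iota$ is injective.
\end{lemma}

\begin{proof}
Let $\pi :M\to Q$ be the projection and $\theta \in \Ext ^1(Q',M)$ the class of
$N$, so that $\eta =\pi \theta$. The map $m$ induces a morphism $M\ot U\to Q'$.
It vanishes on $L\ot U$, so it equals $f(\pi \ot U)$ for some $f:Q\ot U\to Q'$.
Since $m$ is the identity on $M\ot k$, we have
\begin{equation}\label{pull}
M\ot \xi =\theta f(\pi \ot U).
\end{equation}
There is a morphism $\bar b:Q^{**}\to Q$ with $\pi b=\bar b\pi ^{**}$. Put
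\[
c_M=(M^*\ot b)\coev _{M^*},\qquad c_Q=(Q^*\ot \bar b)\coev _{Q^*}.
\]
By the defining properties of the transpose,
\begin{equation}\label{slide}
(M^*\ot \pi )c_M=(\pi ^*\ot Q)c_Q,\qquad
\ev _M(\pi ^*\ot M)=\ev _Q(Q^*\ot \pi ).
\end{equation}
As $\ev _Mc_M=\Tr '(b)$, we compute
\begin{align*}
\Tr '(b)\,\xi
&=\ev _M(M^*\ot M\ot \xi )(c_M\ot U)&&\mbox{by (\ref{int})}\\
&=\ev _M(M^*\ot \theta f)(\pi ^*\ot Q\ot U)(c_Q\ot U)
&&\mbox{by (\ref{pull}), (\ref{slide})}\\
&=\ev _M(\pi ^*\ot M)(Q^*\ot \theta f)(c_Q\ot U)&&\mbox{by (\ref{int})}\\
&=\ev _Q(Q^*\ot \eta f)(c_Q\ot U)&&\mbox{by (\ref{slide})}.
\end{align*}
This is (\ref{euler}), with $\iota =(Q^*\ot f)(c_Q\ot U)$.

If the socle of $E$ is $k$, then the restriction of $\xi$ to a non-zero
subobject of $U$ is never zero. When $\Tr '(b)\neq 0$, formula (\ref{euler})
therefore forces ${\rm Ker}(\iota )=0$, and also $\eta \neq 0$ if $U\neq 0$.
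\end{proof}

We apply this to an arbitrary injective comodule inside $A$. No assumption on
the characteristic is needed yet.

\begin{proposition}\label{pr:layers}
Let $A$ be involutory, and let $C$ and $D$ be finite dimensional subcoalgebras
with $1\in C$ and $I\cap C\neq k1$. For an injective right coideal
$J\subseteq A$ put
\[
J_{-1}=0,\qquad J_n=J\cap DC^n,\qquad Q_n=J_n/J_{n-1}\qquad (n\geq 0).
\]
If $\dim J_n\neq 0$ in $k$, then the sequence
\[
0\to Q_n\to J_{n+1}/J_{n-1}\to Q_{n+1}\to 0
\]
does not split, and $(I\cap C)/k1$ embeds in $Q_n^*\ot Q_{n+1}$. In particular
$J_{n+1}\neq J_n$.
\end{proposition}

\begin{proof}
The comodule $E=I\cap C$ has socle $k1$. As $J$ is injective, the inclusion of
$J_n\ot k1$ in $J$ extends to a comodule map $m:J_n\ot E\to J$. Its image is a
$DC^{n+1}$-comodule, so it lies in $J_{n+1}$. For the same reason
$m(J_{n-1}\ot E)\subseteq J_n$. Take $L=J_{n-1}$, $M=J_n$, $N=J_{n+1}$ and
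$b=j_M^{-1}$. Then $b(L^{**})\subseteq L$ because $j$ is natural, and
$\Tr '(b)=\dim J_n$ by (\ref{dim}). So Lemma \ref{le:trace} applies.
\end{proof}

For a finite dimensional subcoalgebra $C\ni 1$ we write from now on
\[
E_n=I\cap C^n\quad (n\geq 0),\qquad E_{-1}=0.
\]
Thus $E_n$ is the injective hull of the trivial comodule over $C^n$. Here is our
main result.

\begin{theorem}\label{th:main}
Let $A$ be a twist of an involutory dual quasi-Hopf algebra, and let $C\ni 1$ be
a finite dimensional subcoalgebra with $E_1\neq k1$.
\begin{itemize}
\item[(i)] If ${\rm char}(k)=0$ then, for every $n\geq 0$, the comodule
$E_{n+1}/E_{n-1}$ is not semisimple and
\[
\ell (E_n)\geq n+1.
\]
If equality holds then $E_n$ is uniserial.
\item[(ii)] If ${\rm char}(k)=0$ and $D$ is a finite dimensional subcoalgebra
with coradical $D_0$, then $\ell (DC^n)\geq \ell (D)+n\,\ell (D_0)$ for every
$n\geq 0$, the lengths being those of right comodules.
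\item[(iii)] If ${\rm char}(k)=p>0$ then $\dim E_n\geq \min (n+1,p)$ for every
$n\geq 0$.
\end{itemize}
\end{theorem}

\begin{proof}
The assertions involve only the coalgebra $A$, its unit and products of
subcoalgebras. So we may assume that $A$ is involutory.

(i) Use Proposition \ref{pr:layers} with $J=I$ and $D=k1$. It shows that
$E_n/E_{n-1}$ is never a direct summand of $E_{n+1}/E_{n-1}$. Hence the chain
$E_0\subset E_1\subset \cdots$ is strictly increasing, and $\ell (E_n)\geq n+1$.

Suppose that equality holds, so that the layers $Q_0,\ldots ,Q_n$ are simple.
Let $0\leq r\leq n$, let $X$ be a simple subcomodule of $E_n/E_{r-1}$, and take
$s$ minimal with $X\subseteq E_s/E_{r-1}$. Then $X$ maps isomorphically onto
$Q_s$. If $s>r$, the image of $X$ in $E_s/E_{s-2}$ is a complement of $Q_{s-1}$,
which is impossible. So the socle of $E_n/E_{r-1}$ is $Q_r$ for each $r$, and
$E_n$ is uniserial.

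(ii) Write $A$ as a direct sum of indecomposable injective right coideals $J$.
Every subcoalgebra is the direct sum of its intersections with these summands.
Exactly $\ell (D_0)$ of them meet $D$ non-trivially. For each of those,
Proposition \ref{pr:layers} gives $\ell (J\cap DC^n)\geq \ell (J\cap D)+n$.

(iii) By Proposition \ref{pr:layers} we have $E_{n+1}\neq E_n$ as long as
$\dim E_n<p$.
\end{proof}

\begin{corollary}\label{co:main}
For a twist $A$ of an involutory dual quasi-Hopf algebra over a field of
characteristic zero, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is cosemisimple;
\item[(ii)] $A$ has a non-zero integral;
\item[(iii)] for every finite dimensional subcoalgebra $C\ni 1$ there is an $n$
such that $\ell (I\cap C^n)\leq n$.
\end{itemize}
\end{corollary}

\begin{proof}
We saw in Section \ref{se:1} that (i) implies (ii), and that (ii) makes $I$
finite dimensional, which gives (iii). If $A$ is not cosemisimple then
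$I\neq k1$, so $I\cap C\neq k1$ for some finite dimensional subcoalgebra
$C\ni 1$. By Theorem \ref{th:main}, (iii) fails for this $C$.
\end{proof}

The implication (ii)$\Rightarrow$(i) is \cite[Theorem 5.4]{bct}. None of our
bounds can be improved.

\begin{example}\label{ex:sharp}
Let $A=k[t]$ with $t$ primitive, ${\rm char}(k)=0$ and $C=k1+kt$. Then $I=A$,
and $E_n$ consists of the polynomials of degree at most $n$. So
$\ell (E_n)=n+1$, and equality holds in Theorem \ref{th:main}(ii) for $D=C^r$.
In characteristic $p$, the Hopf algebra $k[t]/(t^p)$ with the same $C$ has
$\dim E_n=\min (n+1,p)$.
\end{example}

For Hopf algebras, Lemma \ref{le:trace} needs much less than $S^2=\id$.

\begin{theorem}\label{th:hopf}
Let $A$ be a Hopf algebra on which $S^2$ is locally finite. Assume that no
non-empty finite sum of eigenvalues of $S^2$ in $\bar k$, repetitions allowed, is
zero. Then the conclusions of Theorem \ref{th:main}(i) hold for every
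$S^2$-stable finite dimensional subcoalgebra $C\ni 1$ with $E_1\neq k1$, and the
three conditions of Corollary \ref{co:main} are equivalent.
\end{theorem}

\begin{proof}
Zero is not an eigenvalue, so $S^2$ is an automorphism of each coalgebra $C^n$.
Hence $M=E_n$ and $M^{**}$ are both injective hulls of the trivial comodule over
$C^n$, and there is an isomorphism $b:M^{**}\to M$ with $b(1)=1$. For $n\geq 1$
it maps the $C^{n-1}$-comodule $E_{n-1}^{**}$ into $E_{n-1}$. Viewed as a linear
automorphism of $M$, it satisfies $\Delta b=(b\ot S^2)\Delta$ and
$\Tr '(b)=\tr (b)$.

Define $\kappa :M^*\ot M\to C^n$ by $\kappa (\phi \ot v)=\phi (v_1)v_2$. Then
\[
S^2\kappa (\phi \ot v)=\kappa (\phi b^{-1}\ot bv).
\]
Since $b(1)=1$, the Fitting decomposition provides a generalized eigenvector
$\phi$ of the transpose of $b$, for the eigenvalue $1$, with $\phi (1)=1$. The
comodule map $\kappa (\phi \ot -)$ is non-zero on the socle $k1$, so it is
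injective. It remains injective over $\bar k$. If $v\in M\ot \bar k$ is an
eigenvector of $b$ with eigenvalue $\lambda$, then $\kappa (\phi \ot v)$ is
therefore a non-zero generalized eigenvector of $S^2$ for $\lambda$.

Thus $\tr (b)$ is a non-empty sum of eigenvalues of $S^2$, and it is not zero.
The proofs of Proposition \ref{pr:layers} (for $J=I$, $D=k1$) and of
Theorem \ref{th:main}(i) now apply with this $b$. So does the proof of
Corollary \ref{co:main}, because every finite dimensional subcoalgebra lies in
an $S^2$-stable one.
\end{proof}

The hypothesis on the eigenvalues holds over $\mathbb C$ when they are positive.
It holds in characteristic zero when $S^2$ is locally unipotent, as is the case
for twisted function algebras \cite{eg}. It cannot be omitted: Sweedler's Hopf
algebra is not cosemisimple, and there the eigenvalues are $1$ and $-1$.

\section{The coradical filtration}\label{se:3}
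In this section $A$ is involutory, ${\rm char}(k)=0$, and $C\ni 1$ is a finite
dimensional subcoalgebra with $E_1\neq k1$. Let
$A_0\subseteq A_1\subseteq \cdots$ be the coradical filtration. A right coideal
has Loewy length at most $n+1$ if and only if it lies in $A_n$.

\begin{theorem}\label{th:loewy}
If $A_0A_0\subseteq A_0$, then $E_n$ has Loewy length at least $n+1$ for
every $n\geq 0$.
\end{theorem}

\begin{proof}
The multiplication is a coalgebra map sending $A_0\ot A_0$ into $A_0$, so
$A_rA_s\subseteq A_{r+s}$. The coalgebra anti-automorphism $S$ preserves the
filtration. If $k$ is placed in degree zero, then $\varphi ^{\pm 1}$, $\alpha$ and
$\beta$ are filtered maps too. The axioms of $A$ and the involutory condition are
identities between composites of filtered maps. Hence $\gr A$ is an involutory
dual quasi-Hopf algebra.

Choose a subcomodule $E\subseteq E_1$ of length two. Then $E\subseteq A_1$ and
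$E\cap A_0=k1$. So $\gr E=k1\oplus U$ is a right coideal of $\gr A$, with
$U\neq 0$ in degree one. For $z\in U$, the component of $\Delta (z)$ of bidegree
$(0,1)$ lies in $k1\ot \gr A$, so it is $1\ot z$ by the counit axiom. It follows
that every non-zero subcomodule of $\gr E$ contains $1$, that is, $\gr E$ has
socle $k1$.

Put $U^{(0)}=k1$, $U^{(r+1)}=U^{(r)}U$ and $M_n=\bigoplus _{r\leq n}U^{(r)}$.
Since $M_{n+1}=M_n\gr E$, these are right coideals. If $U^{(n+1)}=0$, we can apply
Lemma \ref{le:trace} over $\gr A$ with $L=0$, $M=N=M_n$, $b=j_M^{-1}$ and $m$ the
multiplication. It gives $\eta \neq 0$, although $Q'=0$. So $U^{(n)}\neq 0$ for
all $n$.

Let $n\geq 1$ and $0\neq z\in U^{(n)}$, and represent $z$ by $a\in C^n\cap A_n$.
As $\Delta$ is multiplicative, the component of $\Delta (z)$ of bidegree $(0,n)$
is $1\ot z$. Let $\rho :A\to I$ be a colinear retraction. Then
$\rho (a)=\varepsilon (\rho (a_1))a_2$ belongs to $I\cap C^n\cap A_n$, and its
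class modulo $A_{n-1}$ is $\varepsilon (\rho (1))z=z$. Hence
$E_n\not\subseteq A_{n-1}$.
\end{proof}

This bound is attained in Example \ref{ex:sharp}. For an arbitrary coradical we
can prove the following weaker estimate. Its assumption on $C$ can be arranged
by passing to $C+S(C)$, since $S^2$ preserves every subcoalgebra.

\begin{proposition}
If $S(C)=C$, then $E_n$ is contained in the radical of $E_{3n+1}$. Consequently
$E_n$ has Loewy length at least $1+\lfloor \log _3(2n+1)\rfloor$.
\end{proposition}

\begin{proof}
Suppose that a morphism $f:E_{3n+1}\to X$, with $X$ simple, is non-zero on $E_n$.
Then $X$ is a $C^n$-comodule. So is $E_n^*$, because $E_n$ is a subquotient of
$C^{\ot n}$ and the dual of a $C$-comodule is a comodule over $S(C)=C$.

Extend the inclusion of $k1\ot E_n$ in $I$ to $m:E_{2n+1}\ot E_n\to I$. The image
of $m$ lies in $E_{3n+1}$. By adjunction, $fm$ corresponds to a morphism
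$E_{2n+1}\to X\ot E_n^*$. This morphism is non-zero on the socle $k1$, hence
injective. So $E_{2n+1}$ is a $C^{2n}$-comodule, and $E_{2n+1}=E_{2n}$. This
contradicts Theorem \ref{th:main}.

By induction on $r$, the Loewy length of $E_n$ is at least $r+1$ for
$n\geq (3^r-1)/2$, which is the last assertion.
\end{proof}

\section{The spherical structure and a converse}\label{se:4}
A pivotal structure $a$ on $\Cc$ is \emph{spherical} if
$\Tr (a_Vf)=\Tr '(fa_V^{-1})$ for all $V$ and all $f\in \End _{\Cc}(V)$. The
dimension of $V$ with respect to $a$ is $\Tr (a_V)$. The next proof combines the
argument for standard solutions of Longo and Roberts \cite{lor} with the
positivity argument used for pseudo-unitary categories in \cite{eno}.

\begin{proposition}\label{pr:sph}
Let $A$ be involutory, with non-zero integral, over a field of characteristic
zero. Then $j$ is a spherical structure on $\Cc$ whose dimensions are the
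ordinary ones.
\end{proposition}

\begin{proof}
By (\ref{dim}), and since $j_k=\id$, we only need to show that $j$ respects tensor
products. Identify $(V\ot W)^{**}$ with $V^{**}\ot W^{**}$ canonically, and write
$j_V\ot j_W=j_{V\ot W}\,t$, where $t$ is an automorphism of $V\ot W$.

For $f\in \End _{\Cc}(V\ot W)$, let $r(f)\in \End _{\Cc}(V)$ be the right partial
trace formed with $j_W$, and $l(f)\in \End _{\Cc}(W)$ the left partial trace formed
with $j_V^{-1}$. These two operations commute, which means that
$\Tr '(r(f)j_V^{-1})=\Tr (j_Wl(f))$. Using (\ref{dim}) we obtain
\begin{align*}
\tr (tf)&=\Tr ((j_V\ot j_W)f)=\Tr (j_Vr(f))=\Tr '(r(f)j_V^{-1})=\Tr (j_Wl(f))\\
&=\Tr '(l(f)j_W^{-1})=\Tr '(f(j_V\ot j_W)^{-1})=\tr (ft^{-1}).
\end{align*}
By Corollary \ref{co:main} the algebra $\End _{\Cc}(V\ot W)$ is semisimple, so its
trace form is non-degenerate. Hence $t^2=\id$. Taking $f=\id$ gives
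$\tr (t)=\dim V\dim W$. In characteristic zero this forces $t=\id$.
\end{proof}

Now let $k$ be algebraically closed and $A$ cosemisimple, and let $X$ be a simple
comodule. The trivial comodule occurs exactly once in $X\ot X^*$. Therefore
$\Hom _{\Cc}(X,X^{**})\cong \Hom _{\Cc}(X\ot X^*,k)$ is spanned by one map $a$, and
$\Tr (a)\neq 0$. This map is bijective, since $\dim X=\dim X^{**}$. Thus duality
permutes the simple comodules, and $S$ is bijective on $A^*=\prod _X\End _k(X)$.
M\"uger's squared norm \cite{mu}
\[
|X|^2=\Tr (a)\Tr '(a^{-1})
\]
does not depend on $a$, and is invariant under twisting.

\begin{theorem}\label{th:iff}
For a dual quasi-Hopf algebra $A$ over an algebraically closed field of
characteristic zero, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ has a non-zero integral, and some twist of $A$ is involutory;
\item[(ii)] $A$ is cosemisimple, and $\Cc$ has a spherical structure whose
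dimensions are the ordinary ones;
\item[(iii)] $A$ is cosemisimple, and $|X|^2=(\dim X)^2$ for every simple
comodule $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Integrals depend only on the coalgebra and the unit. So (i) implies (ii) by
Corollary \ref{co:main} and Proposition \ref{pr:sph}. Clearly (ii) implies (iii).

Assume (iii). For each simple $X$, let $a_X:X\to X^{**}$ be the isomorphism with
$\Tr (a_X)=\dim X$. These maps are the components of an invertible $w\in A^*$ such
that $S^2(h)=whw^{-1}$ for all $h$. By (\ref{tr}) and (iii),
\begin{equation}\label{norm}
\tr _X(\g w)=\tr _X(uw^{-1})=\dim X.
\end{equation}

We claim that $S(w)=w^{-1}$. The element $w'=S(w)^{-1}$ also implements $S^2$, so
it is a scalar multiple of $w$ on each simple comodule. Moreover
\[
S(\g w')=w^{-1}S^2(\alpha )S(\beta )=\alpha w^{-1}S(\beta ).
\]
Hence $\tr _{X^*}(\g w')=\tr _X(uw^{-1})=\dim X=\tr _{X^*}(\g w)$, by (\ref{norm}).
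All the scalars are therefore $1$, and the claim follows.

On the space $X^*\ot X$ we compare two pairs consisting of a linear form and a
vector. The first is $\ev _X$ together with
\[
c_X=(X^*\ot a_X^{-1})\coev _{X^*}(1)=\sum _ix^i\ot w^{-1}S(\beta )x_i.
\]
The second is the ordinary evaluation $e_0$ together with $c_0=\sum _ix^i\ot x_i$.
By (\ref{norm}), $\ev _X(c_X)=e_0(c_0)=\dim X\neq 0$. So there is a linear
automorphism $F_X$ of $X^*\ot X$ sending $c_X$ to $c_0$ and ${\rm Ker}(\ev _X)$ onto
${\rm Ker}(e_0)$. It satisfies $\ev _XF_X^{-1}=e_0$, and it is the identity when
$X=k$.

The algebra $(A\ot A)^*$ is the product of the algebras $\End _k(Y\ot X)$ over the
pairs of isomorphism classes of simple comodules. Let $F$ have the component $F_X$
at each pair $(X^*,X)$, and the identity at all other pairs. Then $F$ is a twist.
The first formula in (\ref{tw}) gives $\alpha _F=\varepsilon$. Since $F$ commutes
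with $X^*\ot a_X^{-1}$, the second one gives
\[
\sum _ix^i\ot w^{-1}S(\beta _F)x_i=F_Xc_X=c_0.
\]
So $S(\beta _F)=w=S(w^{-1})$, and $\beta _F=w^{-1}$. We conclude that
$S(\beta _F)\alpha _F=w$ and $\beta _FS(\alpha _F)=w^{-1}$, so $A_F$ is involutory.
\end{proof}

If $A$ is finite dimensional and cosemisimple, then (ii) holds by
\cite[Propositions 8.23 and 8.24]{eno}. Passing to the dual, we get the
Larson--Radford equivalence in the following form.

\begin{corollary}
A finite dimensional quasi-Hopf algebra over an algebraically closed field of
characteristic zero is semisimple if and only if it is twist equivalent to an
involutory one.
\end{corollary}

\begin{remark}
Over such a field this confirms, up to twisting, an expectation expressed in
\cite{bt1}. The twist cannot be avoided. If $A$ is cosemisimple and has a simple
comodule $X$ of dimension at least two, we can choose $F$ so that $\ev _XF^{-1}$ is
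a degenerate bilinear form. Then $\alpha _F$ is not invertible, and $A_F$ is not
involutory.
\end{remark}

\section{Two counterexamples}\label{se:5}
Both examples are twists of a Hopf algebra $A$ with $S^2=\id$. Writing
$F=F^1\ot F^2$ and $F^{-1}=G^1\ot G^2$, the formulas (\ref{tw}) become
\[
\alpha _F=S(G^1)G^2,\qquad \beta _F=F^1S(F^2).
\]
Put $u=S(\beta _F)\alpha _F$ and $\g =\beta _FS(\alpha _F)$. If $u$ is central in
$A^*$ and $u\g =1$, then $A_F$ is involutory. The monoidal equivalence given by $F$
matches the chosen duals, and hence the monoidal structures of the two functors
$(-)^{**}$. So $u$ defines a pivotal structure for $A_F$ if and only if it defines
one for $A$, that is, if and only if $u$ is grouplike.

Let $\mathfrak h$ be the Heisenberg Lie algebra, with basis $x,y,c$, where
$[x,y]=c$ is central. We first show that Proposition \ref{pr:sph} needs the
integral.

\begin{example}
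Let ${\rm char}(k)=0$, and let $A$ be the function algebra of the unipotent group
with Lie algebra $\mathfrak h$. Then $A^*$ is the completion of $U(\mathfrak h)$ at
the augmentation ideal. Consider the twist
\[
F=1\ot 1+c^2x\ot y-c^2y\ot x.
\]
We have $F^1S(F^2)=S(F^1)F^2=1-c^3$. This element is central, and
$S(G^1)S(F^1)F^2G^2=1$. Hence $\beta _F=1-c^3$ and $\alpha _F=(1-c^3)^{-1}$, so that
\[
u=\frac{1+c^3}{1-c^3},\qquad \g =\frac{1-c^3}{1+c^3}.
\]
Thus $A_F$ is involutory. But $\log u=2c^3+\cdots$ is not primitive, so $u$ is not
grouplike and $j$ is not a pivotal structure.
\end{example}

The second example is finite dimensional, so its dual has a non-zero integral.

\begin{proposition}
Let ${\rm char}(k)=p\geq 5$. There is an involutory quasi-Hopf algebra of
dimension $p^3$ for which $S(\beta )\alpha$ does not define a pivotal structure, and
whose quantum double is not involutory.
\end{proposition}

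\begin{proof}
Let $H=U(\mathfrak h)/(x^p,y^p,c^p)$, with $x,y,c$ primitive. Put $t=c^{p-2}x^2$.
Then $S(t)=-t$, and $tHt=0$ because $2(p-2)\geq p$. The twist $F=1\ot 1+t\ot y$ has
inverse $1\ot 1-t\ot y$. So $\alpha _F=1+ty$ and $\beta _F=1-ty$, and
\[
u=(1-yt)(1+ty)=1+2c^{p-1}x,\qquad \g =(1-ty)(1+yt)=1-2c^{p-1}x.
\]
As $c^p=0$, the element $u$ is central and $u\g =1$. Hence $H_F$ is involutory. The
only grouplike element of $H$ is $1$, so $u$ does not define a pivotal structure.

The finite dimensional $D(H_F)$-modules form the center of the category of finite
dimensional $H_F$-modules. The inclusion $H_F\to D(H_F)$ preserves $S$, $\alpha$ and
$\beta$, see \cite[Section 1]{bct}. If $D(H_F)$ were involutory, the action of $u$
would thus be a morphism $V\to V^{**}$ in the center, for each of its objects $V$.
The monoidal equivalence given by $F$ identifies this center, together with its
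duals, with the category of finite dimensional Yetter--Drinfeld modules over $H$.
There $V^{**}=V$, since $S^2=\id$. So $u$ would act colinearly on every such module.

Take $V=H\ot H$, where the first factor has the adjoint action and the left coaction
$\Delta$, and the second has the regular action and the trivial coaction. Both
factors are Yetter--Drinfeld modules, the second because $H$ is cocommutative. Since
$\ad (c)=0$, the element $u$ acts on $V$ as
\[
\id \ot u+2\ad (x)\ot c^{p-1}.
\]
The first summand is colinear. The second is not, because $c^{p-1}\neq 0$ and
\[
\Delta (\ad (x)(y))=c\ot 1+1\ot c\neq 1\ot c=(\id \ot \ad (x))\Delta (y).
\]
Therefore $D(H_F)$ is not involutory.
\end{proof}

\end{document}
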